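\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf Well-posedness of Fully Local Monotone Stochastic Equations\\
with Superlinear Transport Noise: A Short Proof without Compactness}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of B.~Wang's well-posedness theorem for stochastic
evolution equations with fully local monotone coefficients and superlinear
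transport noise. Two elementary inequalities reduce the theorem to the
classical monotone method. The first shows that, on a ball of the state
space, coercivity turns the two-sided monotonicity condition into a
one-sided one. The second allows us to switch off the noise outside a ball,
which confines the Galerkin solutions to a fixed ball. The whole proof takes
place on the given probability space and uses no tightness, Skorokhod
representation or Yamada--Watanabe theorem. It also shows that the compact
embedding and the continuity assumptions on the noise can be dropped, and
that the smallness condition on the noise can be relaxed to coercivity.
\end{abstract}

\section{Introduction}

The subject of this paper is the solvability of stochastic evolution
equations whose coefficients are only locally monotone and whose noise has
the same order of growth as the dissipation. A model is the fractional
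$p$-Laplace equation in a bounded domain $\calo\subseteq\R^d$,
\begin{equation}\label{lap1}
du+(-\Delta)^s_pu\,dt=\big(f(t,x,u)+h(t,x,u)\big)\,dt+B(t,u)\,dW,
\end{equation}
supplemented by
\begin{equation}\label{lap2}
u=0\ \text{ on }\ \R^d\setminus\calo,\qquad u(0)=u_0 .
\end{equation}
Here $0<s<1$, $p\ge2$, $f$ is a dissipative nonlinearity of any polynomial
order, $h$ is Lipschitz in $u$, and $B$ may be superlinear and may involve
derivatives of $u$.

Each term of the drift acts on its own Banach space $V_j$. One is thus led
to the equation
\begin{equation}\label{sde}
dX(t)=A(t,X(t))\,dt+B(t,X(t))\,dW(t),\qquad X(0)=x\in H,
\end{equation}
in a Gelfand triple $V\subseteq H\subseteq V^*$ with $V=\bigcap_jV_j$ and
$A=\sum_jA_j$. The coefficients are called fully local monotone if
\begin{equation}\label{flm}
2\la A(t,u)-A(t,v),u-v\ra+\|B(t,u)-B(t,v)\|_{\call_2}^2
\le\big(g(t)+\varphi(u)+\psi(v)\big)\|u-v\|_H^2 .
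\end{equation}

The case $\varphi=\psi=0$ goes back to Pardoux \cite{par} and to Krylov and
Rozovskii \cite{kr}, who identified weak limits of Galerkin solutions by
Minty's argument \cite{min}. Liu and R\"ockner \cite{lr1}, building on
Menaldi and Sritharan \cite{ms}, treated the one-sided case, in which one of
$\varphi$ and $\psi$ vanishes. They inserted into Minty's argument an
exponential weight that depends on the test process. In the two-sided case
the weight would also depend on the Galerkin solutions, and this obstructs
the passage to the weak limit.

The known proofs in the two-sided case therefore assume that $V\subseteq H$
is compact. Liu \cite{liu} handled additive noise, and R\"ockner, Shang and
Zhang \cite{rsz} handled multiplicative noise. Wang
\cite[Theorem 2.2]{wang} extended the theory to several spaces $V_j$. He also
pointed out gaps in the compactness argument of \cite{rsz} and filled them
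under an extra continuity condition on $B$. The proofs in \cite{rsz,wang}
establish tightness, change the probability space, identify a martingale
solution there, and return by the Yamada--Watanabe theorem. Recent work in
this framework \cite{llz,sz} still assumes compactness. The theory of Agresti
and Veraar \cite{av} does not, but it requires a Hilbert space $V$ and a
quasilinear structure.

Our purpose is to prove Wang's theorem by the classical method alone. This
rests on the following observations.

(i). {\it On a ball of $H$, condition \eqref{flm} is one-sided}
(Lemma \ref{one}). If $u$ is much larger than $v$ in $V$, then the left-hand
side of \eqref{flm} is negative by coercivity. Otherwise $\varphi(u)$ can be
bounded in terms of $v$.

(ii). {\it The noise can be switched off outside a ball of $H$ without
destroying the assumptions} (Lemma \ref{cut}). The Galerkin solutions are
then bounded in $H$ by a deterministic constant, so (i) applies to them. The
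drift needs no truncation.

(iii). {\it All moment estimates come from one supermartingale}
(Lemma \ref{ues}).

Beyond basic functional analysis and stochastic calculus, we use only the
solvability of finite-dimensional monotone equations and It\^o's formula for
$\|\cdot\|_H^2$. The proof in \cite{wang} uses both of these as well.

Several ingredients are borrowed. Steps (i) and (ii) in Section 2.4 are the
argument of \cite{kr,lr1}, and Step (iii) is the usual uniqueness proof; we
write them out in full. Apart from its noise terms, inequality \eqref{one1}
is familiar from the pseudo-monotone approach \cite{liu,rsz}, where it serves
to bound subsequences in $V$. The identity in Lemma \ref{cut} is a two-point
version of the IMS localization formula \cite[Section 3.1]{cfks}. Coercivity
conditions of the form (A3) below appear in \cite{ns}, and deducing moments
of a supremum from a tail bound of higher order is the device behind
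Lenglart's inequality \cite{len}. To our knowledge, the reduction of the
two-sided case to the one-sided case by (i) and (ii) is new.

Section 2 contains the main result (Theorem \ref{main}), Wang's theorem as a
special case (Theorem \ref{wang}), and their proofs. Section 3 is an
application to \eqref{lap1}--\eqref{lap2}. The two quoted tools are stated in
the Appendix.

\section{Well-posedness of the abstract equation}

\subsection{Assumptions and main results}

We keep the setting of \cite{wang}. A separable Hilbert space $H$ and
separable reflexive Banach spaces $V_1,\dots,V_J$ are continuously embedded
in one Hausdorff topological vector space. The space $V=\bigcap_jV_j$, with
the sum of the norms, is separable and reflexive, and is densely and
continuously embedded in $H$. We identify $H$ with $H^*$ and write
$\la\cdot,\cdot\ra$ for all duality pairings.

The process $W$ is a cylindrical Wiener process in a separable Hilbert space
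$U$, on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\p)$
satisfying the usual conditions. We write $\call_2=\call_2(U,H)$ for the
Hilbert--Schmidt operators. The set $\Omega_T=[0,T]\times\Omega$ carries the
progressive $\sigma$-algebra and the measure $dt\times\p$.

Let $A_j:[0,T]\times V_j\to V_j^*$ and $B:[0,T]\times V\to\call_2$ be Borel
maps, and let $A=\sum_jA_j$. We usually suppress the time variable. Given
exponents $q_j>1$, put $q_j'=q_j/(q_j-1)$ and
$$
N(v)=\sum_{j=1}^J\|v\|_{V_j}^{q_j},\qquad
D_B(u,v)=2\la A(u)-A(v),u-v\ra+\|B(u)-B(v)\|_{\call_2}^2 .
$$

We assume that there are an integrable function $g:[0,T]\to[1,\infty)$,
constants $c>0$ and $r\ge1$, and for each $\rho>0$ a constant $C_\rho>0$,
such that the following hold for all $t\in[0,T]$ and $u,v,z\in V$.

\medskip
{\bf (A1)} (Hemicontinuity) The map $\delta\mapsto\la A(u+\delta v),z\ra$ is
continuous on $\R$.

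{\bf (A2)} (Local monotonicity) If $\|u\|_H,\|v\|_H\le\rho$, then
$$
D_B(u,v)\le C_\rho\big(g+N(u)+N(v)\big)\|u-v\|_H^2 .
$$

{\bf (A3)} (Coercivity)
$$
2\la A(v),v\ra+(2r-1)\|B(v)\|_{\call_2}^2\le-cN(v)+g\,(1+\|v\|_H^2).
$$

{\bf (A4)} (Growth) If $\|v\|_H\le\rho$, then
$$
\sum_{j=1}^J\|A_j(v)\|_{V_j^*}^{q_j'}+\|B(v)\|_{\call_2}^2
\le C_\rho\big(g+N(v)\big).
$$

A null set of exceptional times is harmless, since on it we may replace $A$,
$B$ and $g$ by their values at one good time.

\begin{defn}\label{dsol}
A solution of \eqref{sde} is a continuous adapted $H$-valued process $X$
which lies in $V$ a.e.\ on $\Omega_T$, satisfies
$\E\int_0^T(\|X\|_H^2+N(X))\,dt<\infty$, and almost surely obeys
$$
X(t)=x+\int_0^tA(X)\,ds+\int_0^tB(X)\,dW\quad\text{in }V^*,\qquad t\in[0,T].
$$
\end{defn}

As usual, the coefficients are evaluated at the progressive $V$-valued
process $X1_{\{X\in V\}}$. The paths of a solution are bounded in $H$. Hence,
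by (A4), both integrals exist and It\^o's formula (Proposition \ref{ito})
applies.

\begin{thm}\label{main}
Under {\bf (A1)}--{\bf (A4)}, equation \eqref{sde} has a unique solution $X$
for every $x\in H$. If $1\le p<r$, then, with
$K=(1+\|x\|_H^2)\exp\int_0^Tg\,dt$,
\begin{equation}\label{main1}
\E\sup_{t\in[0,T]}\Big(1+\|X(t)\|_H^2+c\int_0^tN(X)\,ds\Big)^p
\le\frac r{r-p}\,K^p .
\end{equation}
\end{thm}

We next recall the hypotheses (H1)--(H5) of \cite{wang}. Condition (H1) is
(A1). Condition (H2) is \eqref{flm}, with $g\in L^1(0,T)$ and
\begin{align}
|\varphi(v)|&\le\alpha_1+\alpha_1\sum_j
\Big(\|v\|_{V_j}^{q_j}\big(1+\|v\|_H^{\beta_{1,j}}\big)
+\|v\|_H^{2+\beta_{1,j}}\Big),\label{w1}\\
|\psi(v)|&\le\alpha_1(1+\|v\|_H^\alpha)
+\alpha_1\sum_j\big(1+\|v\|_H^{\beta_{2,j}}\big)\|v\|_{V_j}^{\theta_j}.
\label{w2}
\end{align}
Conditions (H3)--(H5) require
\begin{align}
\la A(v),v\ra&\le-\sum_j\gamma_{1,j}\|v\|_{V_j}^{q_j}+g\,(1+\|v\|_H^2),
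\label{w3}\\
\|A_j(v)\|_{V_j^*}^{q_j'}&\le
\alpha_2\|v\|_{V_j}^{q_j}\big(1+\|v\|_H^{\beta_{1,j}}\big)
+g\,\big(1+\|v\|_H^{2+\beta_{1,j}}\big),\label{w4}\\
\|B(v)\|_{\call_2}^2&\le\sum_j\gamma_{2,j}\|v\|_{V_j}^{q_j}+g\,(1+\|v\|_H^2).
\label{w5}
\end{align}
All constants are nonnegative, $\gamma_{1,j}>0$ and $\theta_j<q_j$. Put
$p_*=\frac12+\min_j\gamma_{1,j}/\gamma_{2,j}$, where a quotient with zero
denominator is $+\infty$. Condition (H5) further contains two continuity
assumptions on $B$, and the restriction
\begin{equation}\label{w6}
1+\max_j\max\{\beta_{1,j},\ \alpha,\ \beta_{2,j}+2\theta_j/q_j\}<2p_*-1,
\end{equation}
which implies $p_*>1$. The following statement therefore contains
\cite[Theorem 2.2]{wang}. It omits the compactness of $V\subseteq H$ and the
continuity assumptions on $B$, allows $\theta_j=q_j$, and replaces \eqref{w6}
by $p_*>1$.

\begin{thm}\label{wang}
Suppose that {\bf (A1)}, \eqref{flm} and \eqref{w1}--\eqref{w5} hold, with
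$\theta_j\le q_j$ and $p_*>1$. Then \eqref{sde} has a unique solution $X$ for
every $x\in H$. For $1\le p<p_*$ there is a constant $M=M(T,p)$, independent
of $x$, such that
\begin{equation}\label{wang1}
\E\sup_{t\in[0,T]}\|X(t)\|_H^{2p}
+\E\Big(\sum_{j=1}^J\int_0^T\|X(t)\|_{V_j}^{q_j}\,dt\Big)^p
\le M(1+\|x\|_H^{2p}).
\end{equation}
\end{thm}

\begin{proof}
Choose $r\in(p,p_*)$. Then $c=\min_j(2\gamma_{1,j}-(2r-1)\gamma_{2,j})>0$,
and \eqref{w3} and \eqref{w5} give (A3) with $1+(2r+1)|g|$ in place of $g$.
On a ball of $H$, \eqref{w1}--\eqref{w2} give $|\varphi|+|\psi|\le C(1+N)$,
hence (A2), and \eqref{w4}--\eqref{w5} give (A4). So Theorem \ref{main}
applies, and \eqref{main1} implies \eqref{wang1}.
\end{proof}

For the rest of this section we assume (A1)--(A4).

\subsection{One-sided monotonicity and truncation of the noise}

The first lemma removes $N(u)$ from (A2).

\begin{lem}\label{one}
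For every $\rho>0$ there is a constant $C'_\rho$ such that, for all
$t\in[0,T]$ and all $u,v\in V$ with $\|u\|_H,\|v\|_H\le\rho$,
$$
D_B(u,v)\le C'_\rho\big(g+N(v)\big)\|u-v\|_H^2 .
$$
\end{lem}

\begin{proof}
Expand $D_B$ and apply (A3) to the terms containing only $u$ or only $v$:
$$
D_B(u,v)\le-cN(u)+2(1+\rho^2)g
-2\big[\la A(u),v\ra+\la A(v),u\ra+(B(u),B(v))_{\call_2}\big].
$$
Let $\Gamma(u)=N(u)+\sum_j\|A_j(u)\|_{V_j^*}^{q_j'}+\|B(u)\|_{\call_2}^2$. By
Young's inequality, the last term above is at most
$\varepsilon\Gamma(u)+C(\varepsilon)\Gamma(v)$. By (A4),
$\Gamma\le(1+C_\rho)(g+N)$ on the ball. Taking $\varepsilon=c/(2+2C_\rho)$,
we find a constant $C$, depending on $\rho$, such that
\begin{equation}\label{one1}
D_B(u,v)\le-\frac c2N(u)+C\big(g+N(v)\big).
\end{equation}
If $D_B(u,v)\le0$, there is nothing to prove. Otherwise \eqref{one1} gives
$N(u)\le2Cc^{-1}(g+N(v))$, and we insert this into (A2).
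\end{proof}

The second lemma switches off the noise. For $R>0$, define
$$
\vartheta(v)=\min\big\{(\|v\|_H-R)^+,\ \pi/2\big\},\qquad
B_R(t,v)=\cos\vartheta(v)\;B(t,v).
$$
Thus $B_R(v)=B(v)$ if $\|v\|_H\le R$, and $B_R(v)=0$ if $\|v\|_H\ge R+2$.

\begin{lem}\label{cut}
The pair $(A,B_R)$ satisfies {\bf (A1)}--{\bf (A4)} with the same $g$, $c$
and $r$, and with $2C_\rho$ in place of $C_\rho$.
\end{lem}

\begin{proof}
Since $\|B_R\|_{\call_2}\le\|B\|_{\call_2}$, only (A2) needs proof. For
vectors $F,G$ in a Hilbert space and $\alpha,\beta\in\R$,
$$
\|F\cos\alpha-G\cos\beta\|^2+\|F\sin\alpha-G\sin\beta\|^2
=\|F-G\|^2+2\big(1-\cos(\alpha-\beta)\big)(F,G).
$$
Take $F=B(u)$, $G=B(v)$, $\alpha=\vartheta(u)$ and $\beta=\vartheta(v)$. As
$0\le2(1-\cos(\alpha-\beta))\le(\alpha-\beta)^2\le\|u-v\|_H^2$, we get
$$
D_{B_R}(u,v)\le D_B(u,v)+\|B(u)\|_{\call_2}\|B(v)\|_{\call_2}\|u-v\|_H^2 .
$$
On the ball of radius $\rho$, (A4) gives
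$\|B(u)\|_{\call_2}\|B(v)\|_{\call_2}\le C_\rho(g+N(u)+N(v))$.
\end{proof}

\subsection{Approximate solutions and uniform estimates}

Fix $R>\|x\|_H$. Orthonormalizing a dense sequence of $V$ in $H$, we obtain
an orthonormal basis $\{h_i\}$ of $H$ whose span is dense in $V$. Let
$H_n=\operatorname{span}\{h_1,\dots,h_n\}$ and
$P_nf=\sum_{i\le n}\la f,h_i\ra h_i$ for $f\in V^*$. Let $Q_n$ be the
orthogonal projection onto the span of the first $n$ vectors of an
orthonormal basis of $U$. (In a finite-dimensional space these projections
are eventually the identity.) The Galerkin equation with truncated noise is
\begin{equation}\label{ode}
dZ_n=P_nA(Z_n)\,dt+\sigma_n\,dW,\qquad
\sigma_n=P_nB_R(Z_n)Q_n,\qquad Z_n(0)=P_nx .
\end{equation}

\begin{lem}\label{gal}
Equation \eqref{ode} has a continuous adapted $H_n$-valued solution on
$[0,T]$.
\end{lem}

\begin{proof}
We apply Proposition \ref{fin}. Since $N$ is bounded on bounded subsets of
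$H_n$, its three inequalities follow from (A2)--(A4) for $(A,B_R)$. It
remains to check continuity on $H_n$ for fixed $t$, which is a standard
argument.

By (A2) and (A4), $\|B_R(u)-B_R(v)\|_{\call_2}^2\le C\|u-v\|_H$ on bounded
subsets of $H_n$, so $B_R$ is continuous there. If $u_i\to u$ in $H_n$, then
$P_nA(u_i)$ is bounded; let $y$ be any of its limit points. For $z\in H_n$
and $0<\delta<1$, (A2) applied to $u_i$ and $u-\delta z$ gives in the limit
$(y-P_nA(u-\delta z),z)_H\le C\delta$. By (A1), $(y-P_nA(u),z)_H\le0$ for all
$z\in H_n$. Hence $y=P_nA(u)$.
\end{proof}

The next lemma will be applied both to $Z_n$ and to exact solutions.

\begin{lem}\label{ues}
Let $Z$ be a continuous adapted $H$-valued process with
$\|Z(0)\|_H\le\|x\|_H$ and $\int_0^TN(Z)\,dt<\infty$ a.s. Suppose that
$$
d\|Z\|_H^2=\big(2\la A(Z),Z\ra+\|\sigma\|_{\call_2}^2\big)dt
+2(Z,\sigma\,dW)_H
$$
for a progressive process $\sigma$ with
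$\|\sigma\|_{\call_2}\le\|B(Z)\|_{\call_2}$.

{\rm (i)} The process $\Phi(t)=1+\|Z(t)\|_H^2+c\int_0^tN(Z)\,ds$ satisfies
$$
\sup_{t\le T}\E\Phi(t)\le K,\qquad
\p\Big(\sup_{t\le T}\Phi(t)\ge\lambda\Big)\le(K/\lambda)^r
\quad\text{for all }\lambda>0 .
$$

{\rm (ii)} If $\sigma=0$ whenever $\|Z\|_H\ge R+2$, then
$\sup_{t\le T}\|Z(t)\|_H\le L$ a.s., where the constant $L$ depends only on
$R$ and $g$.
\end{lem}

\begin{proof}
(i) We have $\|\sigma^*Z\|_U^2\le\Phi\|\sigma\|_{\call_2}^2$. By It\^o's
formula and (A3), the drift of $\Phi^r$ is therefore at most
$$
r\Phi^{r-1}\big(2\la A(Z),Z\ra+(2r-1)\|\sigma\|_{\call_2}^2+cN(Z)\big)
\le rg\,\Phi^r .
$$
Thus $\Phi(t)^r\exp(-r\int_0^tg\,ds)$ is a nonnegative local
supermartingale, and hence a supermartingale. The two bounds follow from
Jensen's inequality and the maximal inequality, respectively.

(ii) Put $Y(t)=(1+\|Z(t)\|_H^2)\exp(-\int_0^tg\,ds)$, $m=1+(R+2)^2$ and
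$F(y)=((y-m)^+)^3$. By (A3), $Y$ has nonpositive drift. Where $Y>m$ we have
$\sigma=0$, and where $Y\le m$ we have $F'(Y)=F''(Y)=0$. So the martingale
term and the second order term in It\^o's formula for $F(Y)$ both vanish.
Since $F'\ge0$, we get $F(Y(t))\le F(Y(0))=0$. Hence $Y\le m$, and we may
take $L^2=m\exp\int_0^Tg\,dt$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In Steps (i) and (ii) we keep $R$ fixed and solve \eqref{sde} with $B_R$ in
place of $B$. In Steps (iii) and (iv) we let $R\to\infty$.

\medskip
{\bf Step (i)}: Weak limits.
By Lemma \ref{ues}, $\|Z_n\|_H\le L$ and $\E\int_0^TN(Z_n)\,dt\le K/c$. In
particular, $\{Z_n\}$ is bounded in the reflexive space
$L^{\min_jq_j}(\Omega_T;V)$. Using also (A4), we find a progressive
$V$-valued process $\bar X$ and processes $a_j$, $b$ such that, along a
subsequence and for every $j$,
\begin{equation}\label{weak}
\begin{aligned}
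Z_n&\rightharpoonup\bar X&&\text{in }L^{q_j}(\Omega_T;V_j)
 \text{ and weak-* in }L^\infty(\Omega_T;H),\\
A_j(Z_n)&\rightharpoonup a_j&&\text{in }L^{q_j'}(\Omega_T;V_j^*),\\
B_R(Z_n)&\rightharpoonup b&&\text{in }L^2(\Omega_T;\call_2).
\end{aligned}
\end{equation}
Then $\sigma_n\rightharpoonup b$ as well, because $P_n\Psi Q_n\to\Psi$
strongly for each $\Psi\in L^2(\Omega_T;\call_2)$. Put $a=\sum_ja_j$ and
$$
X(t)=x+\int_0^ta\,ds+\int_0^tb\,dW .
$$
Both integrals are bounded linear, hence weakly continuous, functions of
their integrands. So \eqref{ode} gives, for all $i$ and $t$,
\begin{equation}\label{weakt}
(Z_n(t),h_i)_H\rightharpoonup\la X(t),h_i\ra\quad\text{in }L^1(\Omega).
\end{equation}
Testing with a bounded process and integrating in $t$, we obtain $X=\bar X$
a.e.\ by dominated convergence. By Proposition \ref{ito}, $X$ is continuous
in $H$. Moreover, $\|X\|_H\le L$ and $N(X)\in L^1(\Omega_T)$. Finally,
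\eqref{weakt} and the bound $\|Z_n(T)\|_H\le L$ show that
\begin{equation}\label{weakT}
Z_n(T)\rightharpoonup X(T)\quad\text{in }L^2(\Omega;H).
\end{equation}

\medskip
{\bf Step (ii)}: Identification of $a$ and $b$.
Fix $z\in V$ with $\|z\|_H\le1$. For $\delta\in[0,1]$, consider the test
process
$$
v=X-\delta\xi z,\qquad \xi=\operatorname{sign}\la a-A(X),z\ra .
$$
Then $\|v\|_H\le L+1$ and $N(v)\le2^{\max_jq_j}(N(X)+N(z))$. Apply Lemma
\ref{one} to the pair $(A,B_R)$, as Lemma \ref{cut} permits. It gives a
constant $C$, independent of $n$ and $\delta$, such that
\begin{equation}\label{key}
D_{B_R}(Z_n,v)\le k\,\|Z_n-v\|_H^2,\qquad
k=C\big(g+N(X)\big)\in L^1(\Omega_T).
\end{equation}
The point is that $k$ does not depend on $n$.

Let $w(t)=\exp(-\int_0^tk\,ds)\in(0,1]$, and define the quadratic form
$$
\calq(y,f,\sigma)=\E\int_0^Tw\,
\big(2\la f,y\ra+\|\sigma\|_{\call_2}^2-k\|y\|_H^2\big)\,dt .
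$$
It is finite on the linear span of the triples
$$
\Xi_n=(Z_n,A(Z_n),B_R(Z_n)),\qquad \Xi=(X,a,b),\qquad
\Theta=(v,A(v),B_R(v)).
$$
Apply It\^o's formula to $w\|X\|_H^2$ and to $w\|Z_n\|_H^2$. The stochastic
integrals are martingales, since $w$, $X$ and $Z_n$ are bounded and
$b,\sigma_n\in L^2(\Omega_T;\call_2)$. Hence
$$
\calq(\Xi)=\E\big(w(T)\|X(T)\|_H^2\big)-\|x\|_H^2,\qquad
\calq(\Xi_n)\ge\E\big(w(T)\|Z_n(T)\|_H^2\big)-\|x\|_H^2 .
$$
By \eqref{weakT} and weak lower semicontinuity,
$\calq(\Xi)\le\liminf_n\calq(\Xi_n)$. Next,
\begin{align*}
\calq(\Xi_n-\Theta)={}&\calq(\Xi_n)+\calq(\Theta)\\
&-2\E\int_0^Tw\big(\la A(Z_n),v\ra+\la A(v),Z_n\ra
+(B_R(Z_n),B_R(v))_{\call_2}-(Z_n,kv)_H\big)dt .
\end{align*}
The last integral is linear in $\Xi_n$. By \eqref{weak}, (A4) and
$kv\in L^1(\Omega_T;H)$, it converges to the same integral with $\Xi$ in
place of $\Xi_n$. Together with \eqref{key}, this yields
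$$
\calq(\Xi-\Theta)\le\liminf_{n\to\infty}\calq(\Xi_n-\Theta)\le0 .
$$
Since $X-v=\delta\xi z$, it follows that
\begin{equation}\label{minty}
\E\int_0^Tw\,\big(2\delta\xi\la a-A(v),z\ra+\|b-B_R(v)\|_{\call_2}^2\big)dt
\le\delta^2\,\E\int_0^Tk\,dt .
\end{equation}

Taking $\delta=0$ gives $b=B_R(X)$ a.e. For $\delta>0$, drop the square on
the left of \eqref{minty}, divide by $\delta$, and let $\delta\to0$. By (A4),
$|\la A(v),z\ra|$ is bounded by a multiple of $k$, uniformly in $\delta$. So
(A1) and dominated convergence give
$$
\E\int_0^Tw\,|\la a-A(X),z\ra|\,dt\le0 .
$$
As $z$ is arbitrary and $V$ is separable, $a=A(X)$ a.e. Thus $X$ solves
\eqref{sde} with $B_R$ in place of $B$. We denote this solution by $X_R$.

\medskip
{\bf Step (iii)}: Uniqueness up to an exit time.
Let $Y$ and $Y'$ be solutions starting at $x$, each with diffusion
coefficient $B$ or some $B_{R'}$ with $R'\ge R$. Put
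$$
\tau_R(Y)=\inf\{t:\|Y(t)\|_H\ge R\}\wedge T,\qquad
\tau=\tau_R(Y)\wedge\tau_R(Y').
$$
Up to time $\tau$, both diffusion coefficients agree with $B$. By Proposition
\ref{ito} and (A2),
$$
\exp\Big(-C_R\int_0^{t\wedge\tau}\big(g+N(Y)+N(Y')\big)ds\Big)\,
\|Y(t\wedge\tau)-Y'(t\wedge\tau)\|_H^2
$$
is a nonnegative local supermartingale starting at zero, so it vanishes.
Therefore $Y=Y'$ on $[0,\tau]$, and consequently
$\tau_R(Y)=\tau_R(Y')=\tau$. Taking both coefficients equal to $B$ and
letting $R\to\infty$ proves uniqueness for \eqref{sde}.

\medskip
{\bf Step (iv)}: Removal of the truncation.
For integers $R>\|x\|_H$, let $\tau_R=\tau_R(X_R)$. By Step (iii), if
$R'\ge R$, then $X_{R'}=X_R$ on $[0,\tau_R]$ and $\tau_R\le\tau_{R'}$. Lemma
\ref{ues}(i), applied to $X_R$, gives $\p(\tau_R<T)\le(K/R^2)^r$. Hence,
almost surely, $\tau_R=T$ for all large $R$.

Now define $X=X_R$ on $[0,\tau_R]$. This is a continuous adapted process with
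$\int_0^TN(X)\,dt<\infty$ a.s. Since $B_R(X_R)=B(X)$ on $[0,\tau_R]$, it
satisfies \eqref{sde} on each $[0,\tau_R]$, and thus on $[0,T]$. By
Proposition \ref{ito}, Lemma \ref{ues}(i) applies to $X$. Its first bound
gives the integrability required in Definition \ref{dsol}. Its second bound
gives, for $1\le p<r$,
$$
\E\sup_{t\le T}\Phi(t)^p
\le K^p+\int_K^\infty p\lambda^{p-1}(K/\lambda)^r\,d\lambda
=\frac r{r-p}\,K^p ,
$$
which is \eqref{main1}. \qed

\begin{rem}
With $J=1$ and $r=1$, conditions (A1)--(A4) also follow from (H1)--(H5) of
\cite[Section 2]{rsz}. The unique solvability proved there thus holds without
compactness as well. We do not recover the results of \cite{rsz} on
martingale solutions for drifts that are merely pseudo-monotone, or locally
monotone with no growth bound on the monotonicity constant.
\end{rem}

\section{Well-posedness of fractional $p$-Laplace equations}

To illustrate the weaker hypotheses, we return to
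\eqref{lap1}--\eqref{lap2}, following the formulation of
\cite[Section 3]{wang}. Let $p,q\ge2$. Let $H$, $V_1$ and $V_2$ consist of
the functions that vanish outside $\calo$ and belong to $L^2(\R^d)$,
$W^{s,p}(\R^d)$ and $L^q(\R^d)$, respectively. Put $V_3=H$ and
$(q_1,q_2,q_3)=(p,q,2)$. We norm $V_1$ by the Gagliardo seminorm, and let
$\lambda>0$ be the constant in Poincar\'e's inequality
$\lambda\|v\|_{L^p}^p\le\|v\|_{V_1}^p$. With a normalizing constant $\mu>0$,
the operator $A_1=-(-\Delta)_p^s$ is given by
$$
\la A_1u,v\ra=-\mu\int_{\R^d}\int_{\R^d}
\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(v(x)-v(y))}{|x-y|^{d+sp}}\,dx\,dy .
$$

Let $A_2$ and $A_3$ be the Nemytskii operators of continuous functions $f$
and $h$ that vanish at $u=0$. Suppressing $(t,x)$, we assume for $a,b\in\R$
that
\begin{gather*}
(f(a)-f(b))(a-b)\le-\delta_3(|a|^{q-2}+|b|^{q-2})(a-b)^2,\qquad
|h(a)-h(b)|\le\varphi_3(t)|a-b|,\\
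f(a)a\le-\delta_1|a|^q+\varphi_1,\qquad
|f(a)|\le\delta_2|a|^{q-1}+\varphi_2 .
\end{gather*}
Here $\delta_1,\delta_2>0$, $\delta_3\ge0$, $\varphi_3\in L^2(0,T)$, and
$\varphi_1$ and $|\varphi_2|^{q/(q-1)}$ are integrable on $[0,T]\times\calo$.

On $U=\ell^2\oplus\ell^2$, let
$$
B(t,v)(e,e')=\sum_ie_i\big(\sigma_{1,i}(t)+\sigma_{2,i}(v)\big)+G(t,v)e' .
$$
We assume $\sum_i\|\sigma_{1,i}\|_{L^2(0,T;H)}^2<\infty$,
$\sigma_{2,i}(0)=0$, and
$$
|\sigma_{2,i}(a)|^2\le\gamma_i+\beta_i|a|^{p_1},\qquad
|\sigma_{2,i}(a)-\sigma_{2,i}(b)|^2
\le\gamma_i(1+|a|^{p_1-2}+|b|^{p_1-2})(a-b)^2 ,
$$
where $p_1\ge2$ and the positive numbers $\beta_i$ and $\gamma_i$ have finite
sums $\beta$ and $\gamma$. The transport term
$G:[0,T]\times V_1\to\call_2(\ell^2,H)$ is a Borel map such that, for some
$\delta_4\ge0$ and $\varphi_4\in L^1(0,T)$,
\begin{gather*}
\|G(v)\|_{\call_2}^2\le\delta_4\|v\|_{V_1}^p+\varphi_4(1+\|v\|_H^2),\\
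2\la A_1u-A_1v,u-v\ra+\|G(u)-G(v)\|_{\call_2}^2\le\varphi_4\|u-v\|_H^2 .
\end{gather*}
In particular, $G=0$ is allowed. Unlike \cite{wang}, we take $\varphi_3$
square integrable, as (A4) requires, and we drive $G$ by an independent
noise, so that the squared Hilbert--Schmidt norms add.

\begin{thm}\label{pla}
Suppose, in addition, that one of the following holds:

{\rm (a)} $sp>d$, $p_1\le p$ and $\delta_4+2\beta/\lambda<2\mu$;

{\rm (b)} $p_1\le q$, $\gamma\le2\delta_3$, $\beta<\delta_1$ and
$\delta_4<2\mu$.

\noindent
Then \eqref{lap1}--\eqref{lap2} has a unique solution for every $u_0\in H$.
\end{thm}

\begin{proof}
Condition (A1) follows from dominated convergence. Let $m=p$ in case (a) and
$m=q$ in case (b). Since $|a|^{p_1}\le1+|a|^m$, there is an integrable
$g\ge1$ with
\begin{align*}
2\la A(v),v\ra&\le-2\mu\|v\|_{V_1}^p-2\delta_1\|v\|_{V_2}^q-\|v\|_H^2
+g\,(1+\|v\|_H^2),\\
\|B(v)\|_{\call_2}^2&\le\delta_4\|v\|_{V_1}^p+2\beta\|v\|_{L^m}^m
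+g\,(1+\|v\|_H^2).
\end{align*}
After enlarging $g$, these give (A3) with $r=1$ in both cases. Condition (A4)
follows from the second inequality, the bound
$\|A_1v\|_{V_1^*}\le\mu\|v\|_{V_1}^{p-1}$, and the growth of $f$ and $h$.
Finally,
\begin{align*}
D_B(u,v)\le{}&(2\varphi_3+\varphi_4)\|u-v\|_H^2\\
&+\int_\calo\big[\gamma(1+|u|^{p_1-2}+|v|^{p_1-2})
-2\delta_3(|u|^{q-2}+|v|^{q-2})\big](u-v)^2\,dx .
\end{align*}
In case (a), $V_1$ embeds in $L^\infty(\calo)$, so the bracket is at most
$C(1+N(u)+N(v))$. In case (b), it is at most $3\gamma$. Thus (A2) holds, and
Theorem \ref{main} applies.
\end{proof}

For comparison, when $G=0$, \cite[Theorem 3.1]{wang} requires
$\beta<\lambda\mu/3$ in case (a), and \cite[Theorem 3.2]{wang} excludes the
critical exponent $p_1=q$ in case (b).

\section{Appendix}

We state here the two results quoted in Section 2. The first is Krylov's
theorem on finite-dimensional equations; see \cite[Theorem 3.1.1]{lr2}.

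\begin{prop}\label{fin}
Let $F:[0,T]\times\R^n\to\R^n$ and $S:[0,T]\times\R^n\to\R^{n\times m}$ be
Borel maps that are continuous in the second variable. Suppose that for each
$\rho>0$ there is $k_\rho\in L^1(0,T)$ such that, for $|u|,|v|\le\rho$,
\begin{gather*}
|F(t,u)|+\|S(t,u)\|^2\le k_\rho(t),\\
2(F(t,u)-F(t,v))\cdot(u-v)+\|S(t,u)-S(t,v)\|^2\le k_\rho(t)|u-v|^2 ,
\end{gather*}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. Suppose also that, for all
$u\in\R^n$,
$$
2F(t,u)\cdot u+\|S(t,u)\|^2\le k_1(t)(1+|u|^2).
$$
Then, for every initial value and every $m$-dimensional Wiener process $W$,
the equation $dZ=F(t,Z)\,dt+S(t,Z)\,dW$ has a unique continuous adapted
solution on $[0,T]$.
\end{prop}

The second is It\^o's formula for the square of the norm. For one space $V_j$
it is the classical formula of \cite{par,kr}. For several spaces we quote
Gy\"ongy and \v Si\v ska \cite[Theorem 2.1]{gs}. It involves neither
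monotonicity nor compactness.

\begin{prop}\label{ito}
Let $x\in H$. Let $\bar X$, $a_j$ and $b$ be progressive processes with
values in $V$, $V_j^*$ and $\call_2$, respectively, such that
$$
\int_0^T\Big(N(\bar X)+\sum_j\|a_j\|_{V_j^*}^{q_j'}+\|b\|_{\call_2}^2\Big)dt
<\infty\quad\text{a.s.}
$$
Put $a=\sum_ja_j$ and $X(t)=x+\int_0^ta\,ds+\int_0^tb\,dW$. If $X=\bar X$
a.e.\ on $\Omega_T$, then almost surely $X\in C([0,T];H)$ and, for all
$t\in[0,T]$,
$$
\|X(t)\|_H^2=\|x\|_H^2
+\int_0^t\big(2\la a,\bar X\ra+\|b\|_{\call_2}^2\big)ds
+2\int_0^t(X,b\,dW)_H .
$$
\end{prop}

The theorem in \cite{gs} is worded for c\`adl\`ag paths on $[0,T)$. Here
there are no jumps, because $X$ is continuous in $V^*$. For completeness we
add the endpoint $T$. The continuous local martingale in the formula is
pathwise bounded below on $[0,T)$, so it converges as $t\uparrow T$. Hence
$\|X(t)\|_H$ has a finite limit, and $X(t)\rightharpoonup X(T)$ in $H$. Since
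$N(X)$ is integrable, each path admits times $t_i\uparrow T$ with
$X(t_i)\in V$ and $(T-t_i)N(X(t_i))\le1$. With $I(t)=\int_0^tb\,dW$,
H\"older's inequality gives
$$
|(X(T)-X(t_i),X(t_i))_H|
\le\sum_j\|a_j\|_{L^{q_j'}(t_i,T;V_j^*)}
+\|I(T)-I(t_i)\|_H\|X(t_i)\|_H\to0 .
$$
So the limit of the norms is $\|X(T)\|_H$, and both the continuity and the
formula extend to $T$.

\begin{thebibliography}{99}

\bibitem{av} A. Agresti and M. Veraar, The critical variational setting for
stochastic evolution equations, {\it Probab. Theory Related Fields} {\bf 188}
(2024), 957--1015.

\bibitem{cfks} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon,
{\it Schr\"odinger Operators with Application to Quantum Mechanics and Global
Geometry}, Springer, 1987.

\bibitem{gs} I. Gy\"ongy and D. \v Si\v ska, It\^o formula for processes
taking values in intersection of finitely many Banach spaces, {\it Stoch.
Partial Differ. Equ. Anal. Comput.} {\bf 5} (2017), 428--455.

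\bibitem{kr} N. V. Krylov and B. L. Rozovskii, Stochastic evolution
equations, {\it J. Soviet Math.} {\bf 16} (1981), 1233--1277.

\bibitem{len} E. Lenglart, Relation de domination entre deux processus,
{\it Ann. Inst. H. Poincar\'e Sect. B} {\bf 13} (1977), 171--179.

\bibitem{llz} Q. Li, Y. Li and T. Zhang, Reflected stochastic partial
differential equations with fully local monotone coefficients in infinite
dimensional domains, arXiv:2603.04104.

\bibitem{liu} W. Liu, Existence and uniqueness of solutions to nonlinear
evolution equations with locally monotone operators, {\it Nonlinear Anal.}
{\bf 74} (2011), 7543--7561.

\bibitem{lr1} W. Liu and M. R\"ockner, SPDE in Hilbert space with locally
monotone coefficients, {\it J. Funct. Anal.} {\bf 259} (2010), 2902--2922.

\bibitem{lr2} W. Liu and M. R\"ockner, {\it Stochastic Partial Differential
Equations: An Introduction}, Springer, 2015.

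\bibitem{ms} J.-L. Menaldi and S. S. Sritharan, Stochastic 2-D Navier--Stokes
equation, {\it Appl. Math. Optim.} {\bf 46} (2002), 31--53.

\bibitem{min} G. J. Minty, Monotone (nonlinear) operators in Hilbert space,
{\it Duke Math. J.} {\bf 29} (1962), 341--346.

\bibitem{ns} Neelima and D. \v Si\v ska, Coercivity condition for higher
order moments for nonlinear SPDEs and existence of solution under local
monotonicity, arXiv:1610.05700.

\bibitem{par} E. Pardoux, {\it \'Equations aux d\'eriv\'ees partielles
stochastiques non lin\'eaires monotones}, Thesis, Universit\'e Paris XI, 1975.

\bibitem{rsz} M. R\"ockner, S. Shang and T. Zhang, Well-posedness of
stochastic partial differential equations with fully local monotone
coefficients, {\it Math. Ann.} {\bf 390} (2024), 3419--3469;
arXiv:2206.01107.

\bibitem{sz} G. Shen and H. Zhou, Random attractors for fully locally
monotone SPDEs driven by nonlinear multiplicative fractional noise,
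arXiv:2612.43601.

\bibitem{wang} B. Wang, Well-posedness of fractional stochastic $p$-Laplace
equations driven by superlinear transport noise, arXiv:2506.06766.

\end{thebibliography}

\end{document}
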